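\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the Green's function estimates for the discrete
bilaplacian in squares and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimates of M\"uller and Schweiger
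for the Green's function of the discrete bilaplacian in a square or a cube. The
main point is that two summations by parts yield a discrete $W^{4,2}$ estimate
which holds up to the edges and corners. The pointwise bounds then follow by
writing the Green's function as an integral of squared resolvents. No regularity
theory for the continuous problem is used.
\end{abstract}

\section{Introduction}

For $N\in\N^+$ put $V_N=[-N,N]^n\cap\Z^n$, and let $\Delta$ be the discrete
Laplacian on $\Z^n$. For $y\in V_N$ let $G_N(\cdot,y)$ be the solution of
\[
 \Delta^2G_N(\cdot,y)=\delta_y\ \text{ in }V_N\,,\qquad
 G_N(\cdot,y)=0\ \text{ in }\Z^n\setminus V_N\,,
\]
and set $G_N(\cdot,y)=0$ for $y\notin V_N$. This Green's function is the
covariance of the membrane model, the Gaussian interface with energy
$\frac12\sum_{x\in\Z^n}|\Delta\psi_x|^2$ which is pinned to zero outside $V_N$.

In the critical dimension $n=4$ the function $G_N$ was studied by Kurt
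\cite{Kurt} and Schweiger \cite{Schweiger}. For $n=2$ and $n=3$, M\"uller and
Schweiger \cite{MS} obtained bounds which are valid on the whole cube. These are
an input for results on the scaling limit of the field \cite{CDH} and on its
probability to be positive \cite{BDKS}. Our purpose is to give a simpler proof of
their theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{t:main}
Let $n\in\{2,3\}$ and $d(z)=\dist(z,\Z^n\setminus V_N)$. The following holds with
constants $c,C>0$ that do not depend on $N$.
\begin{itemize}
\item[i)] For all $x,y\in\Z^n$
\begin{align}
|G_N(x,y)|&\le C\min\left(d(x)^{2-\frac n2}d(y)^{2-\frac n2},
   \frac{d(x)^2d(y)^2}{(|x-y|+1)^n}\right),\label{e:G}\\
|\nabla_xG_N(x,y)|&\le C\min\left(d(y)^{3-n},
   \frac{(d(x)+1)d(y)^2}{(|x-y|+1)^n}\right),\label{e:Gx}\\
|\nabla_x^2G_N(x,y)|&\le\begin{cases}
   C\log\left(1+\frac{d(y)^2}{(|x-y|+1)^2}\right)&n=2\,,\\
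   C\min\left(\frac1{|x-y|+1},\frac{d(y)^2}{(|x-y|+1)^3}\right)&n=3\,,
   \end{cases}\label{e:Gxx}\\
|\nabla_x\nabla_yG_N(x,y)|&\le\begin{cases}
   C\log\left(1+\frac{(d(x)+1)(d(y)+1)}{(|x-y|+1)^2}\right)&n=2\,,\\
   C\min\left(\frac1{|x-y|+1},\frac{(d(x)+1)(d(y)+1)}{(|x-y|+1)^3}\right)&n=3\,.
   \end{cases}\label{e:Gxy}
\end{align}
\item[ii)] For all $x\in\Z^n$
\begin{equation}
 G_N(x,x)\ge c\,d(x)^{4-n}\,.\label{e:lower}
\end{equation}
\end{itemize}
\end{theorem}

The difficulty lies in bounding second differences near the edges and corners.
In \cite{MS} this is done by starting from the spectral theory of the continuous
bilaplacian in wedges and cones \cite{KMR,MR}. The resulting decay estimates are
carried over to the lattice by spline interpolation, a Caccioppoli inequality and
compactness, separately for the interior, the faces, the edges and the vertices.
They are then combined with a duality argument and with Mangad's expansion
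\cite{Mangad} of the Green's function of $\Z^n$. The other routes for $n=2$ which
are outlined in the introduction of \cite{MS} also start from estimates for the
continuous problem.

\bigskip

We need none of these tools. Our proof has two ingredients. The first is that,
for every $u$ vanishing outside $V_N$, the fourth differences of $u$ inside the
cube are bounded in $\ell^2$ by $C\|\Delta^2u\|_{\ell^2(V_N)}$. The reason is
easiest to see for a smooth function $u$ on a continuous cube with clamped
boundary conditions. Integration by parts gives
\[
 \int|\partial_i^2\Delta u|^2=\int\Delta^2u\;\partial_i^4u\,,\qquad
 \int|\nabla^2\partial_i\partial_ju|^2=\int|\partial_i\partial_j\Delta u|^2
 \quad(i\ne j)\,,
\]
where the second identity holds because $\partial_i\partial_ju$ vanishes on every
face. The mixed second derivatives of any function on a cube are controlled by the
pure ones and a term of lower order. Applied to $\Delta u$, this links the two
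identities and closes the estimate. Since $n\le3$, the Sobolev inequality then
bounds $\nabla^2u$ uniformly up to the boundary.

The second ingredient is the observation that the corresponding estimate for
$1+r^4\Delta^2$ survives conjugation with exponential weights that vary on the
scale $r$. Integrating over $r$ we obtain a single bound for all the relevant
differences of $G_N$ (Proposition~\ref{p:master}). It contains all of part i),
except that it loses a logarithm in the inequality $|\nabla_xG_N|\le C$ for $n=3$.
We remove this logarithm using the symmetry of $G_N$.

\bigskip

Several of the ideas we use are classical. Lemma~\ref{l:sobolev} is a lattice
form of the Sobolev inequality and of the Aronszajn--Smith inequality
\cite{Smith}. We prove it with the reflection of Hestenes \cite{Hestenes}, applied
in one variable at a time as in \cite{MSS}. The second identity above is the usual
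$W^{2,2}$ identity for the Dirichlet Laplacian in a box, see \cite{Grisvard} and,
for difference schemes, \cite{JS}. Exponential weights are the method of Combes and
Thomas \cite{CT}. Davies \cite{Davies} developed it for heat kernels of higher
order operators, and Claire \cite{Claire} added decay at the boundary. The second
step in the proof of Lemma~\ref{l:gradient} imitates Hadamard's variational
formula. The short proof of part ii) is the one in \cite{MS}.

For the continuous problem, $W^{4,2}$ regularity in a rectangle is well known from
the analysis of corner singularities \cite{BR}, and Mayboroda and Maz'ya \cite{MM}
bounded the Hessian in every convex domain by means of weighted identities in
polar coordinates. We do not know a reference for the discrete estimate in
Proposition~\ref{p:W42}, although planar versions may exist in the literature on
difference schemes. Our argument relies on the product structure of the cube. We
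do not address the faster decay at corners which is discussed in \cite{MS} as a
refinement of Theorem~\ref{t:main}.

\bigskip

Section~\ref{s:prelim} fixes the notation and proves the Sobolev inequality.
Section~\ref{s:equation} contains the $W^{4,2}$ estimate and
Section~\ref{s:decay} the resolvent bounds. In Section~\ref{s:proof} we deduce
Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Throughout, $n\in\{2,3\}$, and $c,C$ are positive constants which depend only on
$n$. We write
\[
 D_iu(x)=u(x+e_i)-u(x)\,,\quad D_{-i}u(x)=u(x)-u(x-e_i)\,,\quad A_i=D_{-i}D_i\,.
\]
As in \cite{MS}, $\nabla=(D_i)_i$, $\nabla^2=(D_{-i}D_j)_{i,j}$ and
$\Delta=\sum_iA_i$. For a multi-index $\alpha$ let
$D^\alpha=D_1^{\alpha_1}\cdots D_n^{\alpha_n}$. A subscript $x$ or $y$ indicates
the variable on which an operator acts. All these operators commute, the adjoint
of $D_i$ on $\ell^2(\Z^n)$ is $-D_{-i}$, and $D_i^2u(x)=A_iu(x+e_i)$.

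The scalar product and the norm of $\ell^2(U)$ are $(\cdot,\cdot)_U$ and
$\|\cdot\|_U$, and we drop the subscript if $U=\Z^n$. For $w\colon V_M\to\R$ we set
\[
 V_M^\alpha=\{x\in V_M\colon x+\alpha\in V_M\}\,,\qquad
 [w]_{\alpha,M}=\|D^\alpha w\|_{V_M^\alpha}\,.
\]
Thus $[w]_{\alpha,M}$ counts exactly those differences whose stencil lies in $V_M$.

\subsection{A Sobolev inequality on cubes}

The next lemma involves neither an equation nor boundary conditions.

\begin{lemma}\label{l:sobolev}
Let $m\in\{2,4\}$, $M\ge2$, $0<r\le M$ and $w\colon V_M\to\R$. Then
\begin{equation}\label{e:sobolev}
 \sum_{|\alpha|\le m}r^{|\alpha|}[w]_{\alpha,M}
 +\sum_{|\alpha|<m-\frac n2}r^{|\alpha|+\frac n2}\max_{V_M^\alpha}|D^\alpha w|
 \le C\Big(\|w\|_{V_M}+r^m\sum_{i=1}^n[w]_{me_i,M}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}$ $\\
\emph{Step 1: Extension in one variable}\\
We construct a linear operator $E$ which extends functions on $\{-M,\dots,M\}$ to
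finitely supported functions on $\Z$ and satisfies
\begin{equation}\label{e:extension}
 \|D^kEw\|\le C\sum_{l=0}^kM^{l-k}[w]_{l,M}\qquad\text{for }0\le k\le m\,.
\end{equation}
If $M<m^2$ we extend by zero. Otherwise let $c_1,\dots,c_m$ solve the Vandermonde
system $\sum_jc_j(-j)^l=1$, $0\le l<m$, and extend $w$ to
$|x|\le M':=M+\lfloor 2M/m\rfloor$ by
\[
 \tilde w(\pm(M+s))=\sum_{j=1}^mc_j\,w(\pm(M-js))\,,\qquad 0\le s\le 2M/m\,.
\]
This rule reproduces polynomials of degree less than $m$.

We claim that $[\tilde w]_{l,M'}\le C[w]_{l,M}$ for $l\le m$. An $l$-th difference
of $w$ with step $j$ is a sum of $j^l$ values of $D^lw$ taken within its range.
This takes care of the stencils in $\{|x|\ge M\}$, as each value of $D^lw$ is used
a bounded number of times. At most $2m$ stencils straddle an endpoint $\pm M$. For
each of them $D^l\tilde w$ is a linear form, independent of $M$, in the $m^2$
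values of $w$ nearest to that endpoint. The form vanishes on polynomials of degree
less than $l$, so it is a fixed linear combination of the $l$-th differences of
these values. This proves the claim.

Now let $Ew(x)=\chi(x/M)\tilde w(x)$, where $\chi$ is a fixed smooth function
which equals $1$ on $[-1,1]$ and vanishes outside $[-1-\frac1m,1+\frac1m]$. Because
$M\ge m^2$, a stencil of order at most $m$ which meets the support of
$\chi(\cdot/M)$ lies in $[-M',M']$. Hence \eqref{e:extension} follows from the
product rule.

\emph{Step 2: Fourier series}\\
Let $v\colon\Z^n\to\R$ be obtained from $w$ by applying $E$ in each variable. The
operator $D_i$ commutes with the extensions in the other variables, and these are
bounded in $\ell^2$. Therefore
\begin{equation}\label{e:extension2}
 \|v\|\le C\|w\|_{V_M}\,,\qquad
 \|D_i^mv\|\le C\sum_{l=0}^mM^{l-m}[w]_{le_i,M}\,.
\end{equation}
Denote the left-hand side of \eqref{e:sobolev} by $S(r)$. On $[-\pi,\pi]^n$ the
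modulus of the symbol of $D_i$ is comparable to $|\xi_i|$, and so
\[
 S(r)\le C\big\|(1+r^m|\xi|^m)\hat v\big\|_{L^2([-\pi,\pi]^n)}
 \le C\Big(\|v\|+r^m\sum_i\|D_i^mv\|\Big)\,.
\]
Here we used Plancherel's theorem, and for the maxima we used Fourier inversion,
the Cauchy--Schwarz inequality and
\[
 \int_{\R^n}\frac{|\xi|^{2|\alpha|}}{(1+r^m|\xi|^m)^2}\ud\xi\le Cr^{-n-2|\alpha|}
 \qquad\text{for }|\alpha|<m-\tfrac n2\,.
\]
By \eqref{e:extension2}, $S(r)$ is thus at most the right-hand side of
\eqref{e:sobolev} plus $C_1\frac rMS(r)$, for some constant $C_1\ge1$. If
$r\le M/(2C_1)$ the last term can be absorbed. The remaining values of $r$ are
covered by $S(r)\le(2C_1)^mS(r/(2C_1))$.
\end{proof}

\section{Regularity for the discrete bilaplacian equation}\label{s:equation}

\subsection{Definitions and energy estimates}

Let $\Phi_N$ be the space of functions on $\Z^n$ which vanish outside $V_N$, and
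define $L\colon\Phi_N\to\Phi_N$ by $Lu=\mathbf 1_{V_N}\Delta^2u$. Then
\begin{equation}\label{e:weak}
 (Lu,\varphi)=(\Delta u,\Delta\varphi)\qquad\text{for }u,\varphi\in\Phi_N\,.
\end{equation}
Summation along lines gives the Poincar\'e inequality $\|u\|\le CN\|\nabla u\|$ on
$\Phi_N$. Since $\|\nabla u\|^2=-(u,\Delta u)$, it follows that
$\|u\|\le CN^2\|\Delta u\|$. Together with $\|\Delta u\|^2\le\|Lu\|\|u\|$ this yields
\begin{equation}\label{e:energy}
 N^{-4}\|u\|+N^{-2}\|\Delta u\|\le C\|Lu\|\,.
\end{equation}
In particular $L$ is symmetric and positive definite. The kernel of an operator
$T$ on $\Phi_N$ is $T(x,y)=(T\delta_y)(x)$ for $y\in V_N$, and $T(x,y)=0$ for
$y\notin V_N$. The Green's function, which we now call $G$, is the kernel of
$L^{-1}$. In particular it is symmetric.

\subsection{\texorpdfstring{The $W^{4,2}$ estimate}{The W(4,2) estimate}}

The following estimate is the heart of the proof.

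\begin{proposition}\label{p:W42}
For $u\in\Phi_N$ and $1\le i\le n$ we have $\|A_i^2u\|_{V_N}\le C\|Lu\|$.
\end{proposition}

\begin{proof}
Put $X=\max_i\|A_i^2u\|_{V_N}$.

\emph{Step 1: Pure second differences of $\Delta u$}\\
Fix $i$, let $B=\Delta-A_i$, and consider the slab
$U=\{x\in\Z^n\colon|x_i|\le N\}$. As $B$ does not act on $x_i$, the function $B^2u$
vanishes outside $U$. We may therefore sum by parts on the whole lattice and get
\[
 (B^2u,A_i^2u)_U=(B^2u,A_i^2u)=\|A_iBu\|^2\ge\|A_iBu\|_U^2\,.
\]
As $A_i$ acts on $x_i$ only, $A_i^2u$ vanishes on $U\setminus V_N$. Hence
\begin{align*}
 (Lu,A_i^2u)_{V_N}=(\Delta^2u,A_i^2u)_U
 &=\|A_i^2u\|_U^2+2(A_iBu,A_i^2u)_U+(B^2u,A_i^2u)_U\\
 &\ge\|A_i^2u+A_iBu\|_U^2=\|A_i\Delta u\|_U^2\,.
\end{align*}
Since $V_{N+1}^{2e_i}+e_i\subset U$, we conclude that
\begin{equation}\label{e:pure}
 [\Delta u]_{2e_i,N+1}^2\le X\|Lu\|\,.
\end{equation}

\emph{Step 2: Mixed second differences of $\Delta u$}\\
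Let $i\ne j$. The function $v=D_iD_ju$ vanishes outside the box
$R=V_{N+1}^{e_i+e_j}$. So $A_kv(x)\ne0$ forces all coordinates of $x$ other than
$x_k$ to lie in the ranges which define $R$. For $k\ne l$ the product
$A_kv\,A_lv$ therefore vanishes outside $R$, and
\[
 (A_kv,A_lv)_R=(A_kv,A_lv)=\|D_kD_lv\|^2\,.
\]
Thus all terms in the expansion of $\|\sum_kA_kv\|_R^2$ are nonnegative. Keeping
only the one with $(k,l)=(i,j)$, we find
\begin{equation}\label{e:mixed}
 \|A_iA_ju\|=\|D_iD_jv\|\le\|\Delta v\|_R=[\Delta u]_{e_i+e_j,N+1}\,.
\end{equation}

\emph{Step 3: Conclusion}\\
We have $A_i^2u=A_i\Delta u-\sum_{j\ne i}A_iA_ju$. We use \eqref{e:mixed}, then
Lemma~\ref{l:sobolev} for $w=\Delta u$ with $m=2$ and $r=M=N+1$, and finally
\eqref{e:energy} and \eqref{e:pure}. This gives
\[
 X\le\sum_{|\alpha|=2}[\Delta u]_{\alpha,N+1}
 \le C\Big(N^{-2}\|\Delta u\|+\sum_i[\Delta u]_{2e_i,N+1}\Big)
 \le C\Big(\|Lu\|+\sqrt{X\|Lu\|}\Big)\,,
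\]
and hence $X\le C\|Lu\|$.
\end{proof}

We will apply the proposition on all length scales $r\ge1$. Set
\[
 d_r(x)=\min(d(x)+1,r)\,.
\]

\begin{corollary}\label{c:scale}
For $u\in\Phi_N$, $r\ge1$ and $x\in\Z^n$ we have
\begin{align}
 r^{|\alpha|}[u]_{\alpha,N+2}&\le C\|(1+r^4L)u\|
   &&\text{if }|\alpha|\le4\,,\label{e:scaleL2}\\
 |D^\alpha u(x)|&\le Cr^{-2-\frac n2}d_r(x)^{2-|\alpha|}\|(1+r^4L)u\|
   &&\text{if }|\alpha|\le2\,.\label{e:scalesup}
\end{align}
\end{corollary}

\begin{proof}
Let $S(r)$ be the left-hand side of \eqref{e:sobolev} for $w=u$, $m=4$ and
$M=N+2$, and note that $[u]_{4e_i,N+2}=\|A_i^2u\|_{V_N}$. For $r\le N$,
Lemma~\ref{l:sobolev} and Proposition~\ref{p:W42} give
$S(r)\le C(\|u\|+r^4\|Lu\|)$. For $r>N$ we get from this and \eqref{e:energy} that
$S(r)\le(r/N)^4S(N)\le Cr^4\|Lu\|$. Because $(Lu,u)\ge0$, in both cases
$S(r)\le C\|(1+r^4L)u\|$. This proves \eqref{e:scaleL2}.

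If $|\alpha|\le2$, then $|\alpha|<4-\frac n2$ and $D^\alpha u$ vanishes outside
$V_{N+2}^\alpha$. So we have also shown \eqref{e:scalesup} with $r$ in place of
$d_r(x)$. Next, $x$ can be joined by a straight lattice path of at most $d(x)+1$
steps to a point outside $V_{N+1}$, where $u$ and $\nabla u$ vanish. Summing once
or twice along this path we obtain
\[
 |D^\alpha u(x)|\le C(d(x)+1)^{2-|\alpha|}\max_{|\beta|=2}\max_{\Z^n}|D^\beta u|\,.
\]
Hence \eqref{e:scalesup} also holds with $d(x)+1$ in place of $d_r(x)$.
\end{proof}

\section{Decay estimates via the resolvent}\label{s:decay}

For $r\ge1$ consider the symmetric operators
\[
 T_r=(1+r^4L)^{-1}\,,\qquad K_r=4r^3T_r^2
\]
on the finite-dimensional space $\Phi_N$. We have
$\frac{\mathrm d}{\mathrm dr}(r^4T_r)=K_r$, and $r^4T_r\to L^{-1}$ as $r\to\infty$.
Therefore
\begin{equation}\label{e:representation}
 G(x,y)=T_1(x,y)+\int_1^\infty K_r(x,y)\ud r\,.
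\end{equation}
From now on we abbreviate $\rho=|x-y|+1$.

\begin{lemma}\label{l:kernel}
For $x,y\in\Z^n$, $r\ge1$ and $|\alpha|,|\beta|\le2$ we have
$|D_x^\alpha D_y^\beta T_1(x,y)|\le Ce^{-c\rho}$ and
\begin{equation}\label{e:kernel}
 |D_x^\alpha D_y^\beta K_r(x,y)|
 \le C\,\frac{d_r(x)^{2-|\alpha|}\,d_r(y)^{2-|\beta|}}{r^{n+1}}\,e^{-c\rho/r}\,.
\end{equation}
\end{lemma}

\begin{proof}$ $\\
\emph{Step 1: Conjugation with an exponential weight}\\
Let $\theta\in\R^n$ with $|\theta|\le c_0/r$, where $c_0\in(0,1]$ is chosen below,
and let $W$ be multiplication by $e^{\theta\cdot x}$. A direct computation gives
\begin{equation}\label{e:conjugate}
 WD_iW^{-1}=e^{-\theta_i}D_i+(e^{-\theta_i}-1)
\end{equation}
and $W\Delta W^{-1}=\Delta+P$, where
\[
 P=\sum_{i=1}^n\Big((e^{-\theta_i}-1)D_i-(e^{\theta_i}-1)D_{-i}
   +(e^{\theta_i}+e^{-\theta_i}-2)\Big)\,.
\]
For $w\in\Phi_N$ we thus have $(WLW^{-1}-L)w=\mathbf 1_{V_N}(2P\Delta+P^2)w$. Each
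term of $2P\Delta+P^2$ is a product of $k\le3$ differences with a coefficient
bounded by $C|\theta|^{4-k}$. At most two of these differences are forward and at
most two are backward, so at a point of $V_N$ the stencil lies in $V_{N+2}$. By
\eqref{e:scaleL2},
\[
 r^4\|(WLW^{-1}-L)w\|
 \le C\sum_{|\gamma|\le3}(r|\theta|)^{4-|\gamma|}r^{|\gamma|}[w]_{\gamma,N+2}
 \le Cc_0\|(1+r^4L)w\|\,.
\]
Fix $c_0$ such that $Cc_0\le\frac12$ here. Given $f\in\Phi_N$, take $w=WT_rf$. Then
$(1+r^4WLW^{-1})w=Wf$, and hence $\|(1+r^4L)w\|\le2\|Wf\|$. Now
\eqref{e:conjugate}, \eqref{e:scalesup} and $d_r\le r$ imply
\[
 e^{\theta\cdot x}|D^\alpha T_rf(x)|
 \le C\sum_{\gamma\le\alpha}r^{|\gamma|-|\alpha|}|D^\gamma w(x)|
 \le Cr^{-2-\frac n2}d_r(x)^{2-|\alpha|}\|Wf\|\,.
\]
Since $f$ is arbitrary, this means that
\begin{equation}\label{e:row}
 \Big(\sum_z\big|e^{\theta\cdot(x-z)}D_x^\alpha T_r(x,z)\big|^2\Big)^{\frac12}
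 \le Cr^{-2-\frac n2}d_r(x)^{2-|\alpha|}\,.
\end{equation}

\emph{Step 2: Pointwise bounds}\\
Choose $\theta$ with $|\theta|=c_0/r$ and $\theta\cdot(x-y)=c_0|x-y|/r$. For $r=1$
and $\alpha=0$, the term $z=y$ in \eqref{e:row} shows that
$|T_1(x,y)|\le Ce^{-c_0\rho}$. The differences of $T_1$ inherit this bound. Moreover,
by the symmetry of $T_r$,
\[
 e^{\theta\cdot(x-y)}D_x^\alpha D_y^\beta K_r(x,y)
 =4r^3\sum_ze^{\theta\cdot(x-z)}D_x^\alpha T_r(x,z)\;
   e^{-\theta\cdot(y-z)}D_y^\beta T_r(y,z)\,.
\]
The Cauchy--Schwarz inequality and \eqref{e:row} for $\theta$ and $-\theta$ give
\eqref{e:kernel}.
\end{proof}

\begin{proposition}\label{p:master}
For $x,y\in\Z^n$ and $|\alpha|,|\beta|\le2$ we have
\begin{equation}\label{e:master}
 |D_x^\alpha D_y^\beta G(x,y)|
 \le C\int_\rho^\infty\frac{d_r(x)^{2-|\alpha|}\,d_r(y)^{2-|\beta|}}{r^{n+1}}\ud r\,.
\end{equation}
In particular,
\begin{equation}\label{e:far}
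 |D_x^\alpha D_y^\beta G(x,y)|
 \le C\,\frac{(d(x)+1)^{2-|\alpha|}(d(y)+1)^{2-|\beta|}}{\rho^n}\,.
\end{equation}
\end{proposition}

\begin{proof}
Insert Lemma~\ref{l:kernel} into \eqref{e:representation}. The range $r\ge\rho$
contributes at most the right-hand side of \eqref{e:master}. The function
$\omega(r)=d_r(x)^{2-|\alpha|}d_r(y)^{2-|\beta|}$ is nondecreasing and at least $1$
on $[1,\infty)$. So $T_1$ and the range $r\le\rho$ contribute at most
\[
 Ce^{-c\rho}+C\omega(\rho)\int_0^\rho\frac{e^{-c\rho/r}}{r^{n+1}}\ud r
 \le C\frac{\omega(\rho)}{\rho^n}
 \le C\int_\rho^\infty\frac{\omega(r)}{r^{n+1}}\ud r\,.
\]
Finally, \eqref{e:far} follows from $d_r\le d+1$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t:main} ii)]
We may assume $x\in V_N$, so that $d(x)\ge1$. Fix a smooth function $\eta$ with
compact support in the open unit ball and $\eta(0)=1$. The function
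$\varphi(z)=\eta((z-x)/d(x))$ belongs to $\Phi_N$ and satisfies
$\|\Delta\varphi\|^2\le Cd(x)^{n-4}$. For $g=G(\cdot,x)$, \eqref{e:weak} gives
$\|\Delta g\|^2=G(x,x)$ and
\[
 1=\varphi(x)^2=(\Delta g,\Delta\varphi)^2\le C\,G(x,x)\,d(x)^{n-4}\,.\qedhere
\]
\end{proof}

\subsection{The upper bounds}

Write $p=d(x)+1$ and $q=d(y)+1$. We first prove the one estimate which cannot be
read off from \eqref{e:master}. The idea is to bound $(\nabla_x-\nabla_y)G$ and
$(\nabla_x+\nabla_y)G$ separately. The former is controlled by symmetry, and the
latter measures the effect of translating the cube.

\begin{lemma}\label{l:gradient}
If $n=3$, then $|\nabla_xG(x,y)|\le C$ for all $x,y\in\Z^3$.
\end{lemma}

\begin{proof}
Fix $i$ and let $F(x,y)=G(x+e_i,y)-G(x,y)$. If $x\notin V_N$ or $y+e_i\notin V_N$,
then $\min(p,q)\le2$ and hence $\max(p,q)\le2\rho$, so that \eqref{e:far} gives
$|F(x,y)|\le C$. Assume therefore that $x,y+e_i\in V_N$. It suffices to bound the
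difference and the sum of $F(x,y)$ and $F(y,x+e_i)$.

\emph{Step 1: The difference}\\
Let $F_r(x,y)=K_r(x+e_i,y)-K_r(x,y)$. By \eqref{e:kernel} and $d_r\le r$ we have
$|F_r|\le Cr^{-1}e^{-c\rho/r}$ at both points $(x,y)$ and $(y,x+e_i)$. For the same
reason the first differences of $F_r$ in either variable are bounded by $Cr^{-2}$
everywhere. The two points are joined by a path of at most $C\rho$ steps in
$\Z^3\times\Z^3$, and so $|F_r(x,y)-F_r(y,x+e_i)|\le C\rho r^{-2}$. Now
\eqref{e:representation} yields
\[
 |F(x,y)-F(y,x+e_i)|\le C+C\int_0^\rho\frac{e^{-c\rho/r}}r\ud r
 +C\int_\rho^\infty\frac\rho{r^2}\ud r\le C\,.
\]

\emph{Step 2: The sum}\\
Let $g=G(\cdot,x)$ and $\tilde g=G(\cdot+e_i,y+e_i)$. As $G$ is symmetric,
\[
 F(x,y)+F(y,x+e_i)=G(x+e_i,y+e_i)-G(x,y)=\tilde g(x)-g(y)\,.
\]
We have $\Delta^2g=\delta_x$ in $V_N$ and $\Delta^2\tilde g=\delta_y$ in $V_N-e_i$.
So the identity $(\Delta^2g,\tilde g)=(g,\Delta^2\tilde g)$ can be written as
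\[
 \tilde g(x)-g(y)=\sum_{z+e_i\notin V_N}g(z)\Delta^2\tilde g(z)
 -\sum_{z\notin V_N}\tilde g(z)\Delta^2g(z)\,.
\]
The nonzero values of $G(\cdot,x)$ and $G(\cdot,y+e_i)$ which enter these sums are
all taken in the layer $\Sigma=\{z\in V_N\colon d(z)\le2\}$. By the Cauchy--Schwarz
inequality,
\[
 |\tilde g(x)-g(y)|\le C\|G(\cdot,x)\|_\Sigma\,\|G(\cdot,y+e_i)\|_\Sigma\,.
\]
It remains to show that $\|G(\cdot,y)\|_\Sigma\le C$ for every $y$. For
$z\in\Sigma$ we have $q\le|z-y|+3$, so \eqref{e:far} gives
$|G(z,y)|\le Cq^2(q+|z-y|)^{-3}$. Since $\Sigma$ is covered by twelve planes parallel
to the faces,
\[
 \|G(\cdot,y)\|_\Sigma^2\le C\sum_{z'\in\Z^2}\frac{q^4}{(q+|z'|)^6}\le C\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} i)]
The left-hand sides of \eqref{e:G}, \eqref{e:Gx} and \eqref{e:Gxx} vanish unless
$y\in V_N$, in which case $q\le2d(y)$. In these estimates we may therefore replace
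$d(y)$ by $q$, and likewise $d(x)$ by $p$ in \eqref{e:G}. In \eqref{e:Gxx} we may
replace $D_{-i}D_j$ by $D_iD_j$, because a unit shift of $x$ changes the right-hand
side by a bounded factor.

After these reductions the second entry of each minimum is given by
\eqref{e:far}. For the other bounds we estimate the integral in
\eqref{e:master}, which we call $I$.

\emph{Case 1: $\alpha=\beta=0$}\\
Since $0<n<4$, we have $\int_0^\infty\min(p,r)^4r^{-n-1}\ud r=Cp^{4-n}$. The
Cauchy--Schwarz inequality gives $I\le Cp^{2-\frac n2}q^{2-\frac n2}$, and
\eqref{e:G} follows.

\emph{Case 2: $|\alpha|=1$, $\beta=0$}\\
If $n=2$, then $I\le\int_0^\infty\min(q,r)^2r^{-2}\ud r=2q$. If $n=3$ we use
Lemma~\ref{l:gradient} instead. This proves \eqref{e:Gx}.

\emph{Case 3: $|\alpha|+|\beta|=2$}\\
Put $a=q^2$ if $|\alpha|=2$, and $a=pq$ if $|\alpha|=|\beta|=1$. The numerator in
\eqref{e:master} is at most $\min(a,r^2)\le2ar^2/(a+r^2)$. For $n=3$ we get
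$I\le\int_\rho^\infty r^{-2}\ud r=1/\rho$, and for $n=2$ we get
\[
 I\le\int_\rho^\infty\frac{2a}{r(a+r^2)}\ud r=\log\Big(1+\frac a{\rho^2}\Big)\,.
\]
This proves \eqref{e:Gxx} and \eqref{e:Gxy}.
\end{proof}

\begin{remark}
In \cite[Theorem 1.3]{MS} the estimates are also stated for the unit cube with
mesh size $h$, where $1/h\in\N$. That version follows by scaling with $1/h=2N+2$.
If $1/h$ is odd, then $N$ is a half-integer, and the proof above applies without
change on the translated lattice $(\frac12+\Z)^n$. The finitely many cases with
$N<1$ only affect the constants.
\end{remark}

\begin{remark}
Proposition~\ref{p:master} also contains the bounds
\[
 |\nabla_x^2\nabla_yG(x,y)|\le C\min\Big(\frac1{\rho^{n-1}},\frac{d(y)+1}{\rho^n}\Big)\,,
 \qquad|\nabla_x^2\nabla_y^2G(x,y)|\le\frac C{\rho^n}
\]
of \cite[Remark 8.4]{MS}.
\end{remark}

\end{document}
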